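# The unitarity locus of the Lawrence–Krammer and Lawrence representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song proved that the Lawrence–Krammer representation preserves a nondegenerate sesquilinear form, and Budney showed that the form is definite for certain parameters. We compute its signature and determine exactly when the representation is unitarizable. We then determine the definite locus for every higher Lawrence representation of $B_n$, $n\ge4$. Up to complex conjugation it consists of a quadrilateral and a triangle, with one more triangle at level three and one more for four strands.

## 1. Introduction

Let $\mathcal K(q,t)$ be the Lawrence–Krammer representation of $B_n$, with the matrices of [S]. It is the case $m=2$ of the Lawrence representations $L_{n,m}(q,t)$, which have dimension $\binom{n+m-2}{m}$ and are recalled in §2. We call a representation *unitarizable* if it preserves a positive definite Hermitian form.

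### Previous results

Song [S, Theorem 1] constructed a matrix $J$ over $\mathbb Z[q^{\pm1},t^{\pm1}]$ with $\det J\ne0$ and $\mathcal K(\beta)J\mathcal K(\beta)^*=J$ for all braids $\beta$. Budney [Bu] constructed the form independently and proved that it is definite in a thin region: $(q,t)$ near $(1,-1)$, with $\arg q$ small compared with $\arg(-t)$ (see [St, Proposition 1]). Stoimenow's density theorem [St] assumes definiteness. Marin [Ma] discusses unitarity through KZ systems.

Tuba [T] classified the simple unitarizable representations of $B_3$ of dimension at most five. Kishore and Lonergan [KL] classified the definite multiplicity spaces in tensor products of generic $\mathfrak{sl}_2$ Verma modules, which corresponds to the limit $(q,t)\to(1,-1)$. They also gave a signature sum for finite-dimensional $U_q(\mathfrak{sl}_2)$-modules, but explicitly left definiteness in the quantum case aside. Related results are an algorithm for Hodge numbers of KZ systems with dominant integral weights [BFM], and a signature formula for the Katz–Long–Moody construction with positive definite input [N].

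To my knowledge, the full definite locus was not known for any $n\ge4$ and $m\ge2$.

### New results

For $|q|=|t|=1$ write
$$q=e^{2\pi \mathrm i a},\qquad t=-e^{2\pi \mathrm i b}.$$

**Theorem A.**

1. Let $n\ge3$, $|q|=|t|=1$ and $(1-t)(1+qt)(1+q^nt)(1-q^nt^2)\neq0$. Conjugating $(q,t)$ if necessary, choose $a,b$ with $|b|<\frac12$ and $0<a+b\le\frac12$. Put $u=\lfloor na+2b\rfloor$ and $w=\lfloor na+b\rfloor$. Then $J_0=\frac{\mathrm i}{4}e^{-\pi \mathrm i a}J$ is a nondegenerate Hermitian matrix, and its number of negative eigenvalues is
$$\nu=|u|(n-|u|)-u+|u-w|.$$
2. Let $n\ge4$ and $q,t\in\mathbb C^\times$. Then $\mathcal K(q,t)$ is unitarizable if and only if $|q|=|t|=1$ and either $q=1$, or one of $\pm(a,b)$ lies modulo $\mathbb Z^2$ in the pentagon
$$a+b>0,\qquad b<\tfrac12,\qquad 0<na+b<1,\qquad na+2b<1.$$

In particular, the unitarizable parameters occupy the fraction $\frac{3n+1}{4n(n-1)}$ of the torus.

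For $n\ge4$ and $m\ge3$, define the following open polygons in the $(a,b)$-plane.

- $Q$: $\ a>0,\ \ a+(m-1)b>0,\ \ na+(m-1)b<1,\ \ na+(2m-2)b<1$.
- $T$: $\ a>0,\ \ b>\frac12,\ \ na+(2m-3)b<m-1$.
- $T'$, only for $m=3$: $\ a>0,\ \ b>\frac23,\ \ na+4b<3$.
- $T''$, only for $n=4$. If $m=3$, it is the triangle with vertices $(0,0)$, $(\frac14,-\frac13)$, $(\frac13,-\frac13)$. If $m\ge4$, it is the triangle with vertices
$$\big(\tfrac14,-\tfrac14\big),\quad \big(\tfrac14+\tfrac{(-1)^m}{16},-\tfrac14\big),\quad (c_0,-c_0),\qquad c_0=\tfrac14-\tfrac{(-1)^m}{8m-28}.$$

Let $\mathcal U_{n,m}$ be the union of these polygons, their negatives, and all integer translates.

**Theorem B.** Let $n\ge4$, $m\ge3$ and $|q|=|t|=1$. The following are equivalent.

1. $(a,b)\in\mathcal U_{n,m}$.
2. The invariant Hermitian form $H$ on $L_{n,m}$ (Proposition 1) is defined and definite at $(a,b)$.
3. $L_{n,m}$ is unitarizable throughout a neighbourhood of $(q,t)$ in the torus.

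If $L_{n,m}(q,t)$ is irreducible, these conditions are also equivalent to the unitarizability of $L_{n,m}(q,t)$ itself.

Irreducibility holds outside the zero set of a nonzero Laurent polynomial, and in particular whenever $q,t$ are algebraically independent. For $m\ge3$ we do not classify the reducible unitarizable points outside $\mathcal U_{n,m}$; an example is $(q,t)=(1,-1)$. For $n=3$ we give an explicit sign criterion, (7) below, rather than a list of polygons.

## 2. An orthogonal basis

Put $\omega(x)=e^{\pi \mathrm i x}$ and $s(x)=\sin\pi x$, and let
$$[j]=\frac{s(jb)}{s(b)},\qquad [k]!=[1]\cdots[k],\qquad (x)_k=\prod_{j=0}^{k-1}s(x+jb).$$
We extend $[j]$ continuously to $b\in\mathbb Z$. Call $(a,b)$ *generic* if $q,t$ are algebraically independent over $\mathbb Q$. Generic points are dense, and at such a point $1,a,b$ are linearly independent over $\mathbb Q$.

### The representations

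For real $A$, let $V(A)$ be the quantum $\mathfrak{sl}_2$ module with basis $v_0,v_1,\dots$ and action
$$Ev_j=v_{j-1},\qquad Fv_j=[j+1]\,s(A+jb)\,v_{j+1},\qquad Kv_j=\omega(-A-2jb)\,v_j,$$
where $v_{-1}=0$. The vector $v_j$ has *degree* $j$ and *weight* $A+2jb$. On tensor products, $E,F,K$ act by $E\otimes K+1\otimes E$, $F\otimes1+K^{-1}\otimes F$ and $K\otimes K$.

At generic points we use the standard braiding
$$\check R=\mathrm{flip}\circ C\circ\sum_{p\ge0}\frac{(-2\mathrm i)^p\,\omega(bp(p-1)/2)}{[p]!}\,E^p\otimes F^p.$$
Here $C$ multiplies a product of vectors of weights $x,y$ by $\omega(xy/2b)$. The braiding is a natural module isomorphism and satisfies the hexagon identities [Ka, Chapter XVII]. Let $\sigma_i$ act on $V(a)^{\otimes n}$ by $\omega(-a^2/2b)\check R$ in positions $i,i+1$.

Define $L_{n,m}$ as the space of degree $m$ vectors in $V(a)^{\otimes n}$ killed by $E$. This is the module $W_{n,m}$ of Jackson and Kerler [JK], whose parameters $(s,q)$ are our $(\omega(-a),\omega(b))$. For its identification with Lawrence's homological construction, see [Ko, Mar].

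We use two results of [JK, §2 and Theorem 3]. The entries of the $\sigma_i$ are Laurent polynomials in $\omega(a),\omega(b)$, so the action is defined for all $(a,b)$. Also, $W_{n,m}$ is irreducible over the field of rational functions over $\mathbb Q$ in these two variables.

The shift $b\mapsto b+1$ leaves the action unchanged. The shift $a\mapsto a+1$ conjugates it by the sign $(-1)^{\sum rj_r}$ on $v_{j_1}\otimes\dots\otimes v_{j_n}$. Negating $(a,b)$ is complex conjugation.

A vector $\sum v_j\otimes y_j$ is killed by $E$ exactly when $Ky_{j+1}=-Ey_j$ for all $j$. So, for all parameters, the coefficients of the tensors $v_0\otimes v_{m_1}\otimes\dots\otimes v_{m_{n-1}}$ are coordinates on $L_{n,m}$. They are indexed by tuples $\mathbf m=(m_1,\dots,m_{n-1})$ of nonnegative integers with sum $m$. We call them *standard coordinates*.

The *walls* are the lines on which $[m]!\,(a)_m\,(na+(m-1)b)_m$ vanishes.

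**Proposition 1.** Wherever $[m]!\,(a)_m\ne0$, the space $L_{n,m}$ has an invariant Hermitian form $H$ depending continuously on $(a,b)$. It is nondegenerate off the walls. At a generic point it has an orthogonal basis $\xi_{\mathbf m}$, unitriangular in standard coordinates, with norms
$$N(\mathbf m)=\prod_{r=1}^{n-1}S_{m_r}\big(ra+2(m_1+\dots+m_{r-1})b\big),\qquad S_k(A)=\frac{(A+a+(k-1)b)_k}{[k]!\,(A)_k\,(a)_k}.\tag{1}$$

Building a form from the half twist goes back to Kirillov [Ki] and Wenzl [W]. The two-factor computation below follows the method of [KL].

*Proof.* Forms are linear in the first variable. Give $V(A)$ the diagonal form $(v_j,v_j)=1/([j]!\,(A)_j)$. Pair a tensor product with its reverse by
$$P(x_1\otimes\dots\otimes x_n,\ y_n\otimes\dots\otimes y_1)=\prod_i(x_i,y_i).$$
Then $E$ and $F$ are mutually adjoint for $P$.

Assume first that $(a,b)$ is generic. All modules $V(A)$ that occur are then irreducible. Let $\phi,\psi$ be module maps from $V(A)$ and $V(A')$ into a tensor product and its reverse. Moving powers of $F$ across $P$ gives
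$$P(\phi x,\psi y)=P(\phi v_0,\psi v_0)\,(x,y)\ \text{ if }A=A',\qquad P(\phi x,\psi y)=0\ \text{ otherwise}.\tag{2}$$

*Two factors.* The vectors
$$h_k=\sum_{i+j=k}(-1)^i\omega\big(iB+i(2k-i-1)b\big)\,v_i\otimes v_j\in V(A)\otimes V(B)$$
are killed by $E$. Counting dimensions in each degree gives $V(A)\otimes V(B)=\bigoplus_kV(A+B+2kb)$. Let $h_k'$ be $h_k$ with $A$ and $B$ exchanged. Comparing coefficients of $v_0\otimes v_k$ gives
$$\check Rh_k=(-1)^k\omega\big(AB/2b+2kB+k(k-1)b\big)h'_k.$$
In our notation the quantum Vandermonde identity reads
$$\sum_{i+j=k}\frac{[k]!}{[i]![j]!}\,\omega\big(iA-jB+(i-j)(k-1)b\big)(A+ib)_j(B+jb)_i=(A+B+(k-1)b)_k.$$
Applying it to $P(h_k,h_k')$, we obtain
$$P(h_k,\check Rh_k)=\omega\big(-AB/2b-k(A+B)-k(k-1)b\big)\frac{(A+B+(k-1)b)_k}{[k]!\,(A)_k(B)_k}.\tag{3}$$

*Invariance.* The summands of $V(a)\otimes V(a)$ are $P$-orthogonal. The generator $\sigma_1$ acts on the $k$th summand by the unit scalar $\lambda_k=(-q)^k(-t)^{k(k-1)/2}$. Hence $P(\sigma_ix,\sigma_{n-i}y)=P(x,y)$ on $V(a)^{\otimes n}$. The half twist $\Delta_n$ satisfies $\Delta_n\sigma_i=\sigma_{n-i}\Delta_n$, so the form
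$$H(x,y)=\omega\big(nma+m(m-1)b\big)P(x,\Delta_ny)$$
on $L_{n,m}$ is invariant.

*The basis.* Start with $\xi_\emptyset=v_0$. Given $\xi_{(m_1,\dots,m_{r-1})}$ of degree $M$, put $A=ra+2Mb$ and $B=a$. Let $\phi:V(A)\to V(a)^{\otimes r}$ be the module map sending $v_0$ to this vector. Set
$$\xi_{(m_1,\dots,m_{r-1},k)}=(\phi\otimes1)h_k.$$
This equals $\xi_{(m_1,\dots,m_{r-1})}\otimes v_k$ plus terms whose last factor has smaller degree. That proves unitriangularity.

Since $\Delta_{r+1}=\sigma_1\cdots\sigma_r\Delta_r$, naturality and the hexagon identity give
$$\Delta_{r+1}(\phi\otimes1)=\omega(-ra^2/2b)\,(1\otimes\Delta_r\phi)\,\check R.$$
By (2), (3) and induction, the $\xi$'s are orthogonal, and appending $k$ multiplies $P(\xi,\Delta\xi)$ by
$$\omega\big(-(M+k(r+1))a-(2kM+k(k-1))b\big)S_k(A).$$
The phase cancels the change in the prefactor of $H$ from $(r,M)$ to $(r+1,M+k)$. This proves (1). In particular $H$ is Hermitian. By continuity it is Hermitian and invariant wherever it is defined.

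*Nondegeneracy.* On the degree $m-1$ part of $V(a)^{\otimes n}$, the eigenvalues of $EF$ are $[m-k]\,s(na+(m+k-1)b)$ for $0\le k<m$. At generic points this follows from the decomposition into copies of $V(na+2kb)$, and elsewhere by continuity. Off the walls $EF$ is therefore invertible, so the degree $m$ part is $\ker E\oplus\operatorname{im}F$. This sum is $P$-orthogonal. Hence $P$, and with it $H$, is nondegenerate on $\ker E$. ∎

We have $\sigma_1\xi_{\mathbf m}=\lambda_{m_1}\xi_{\mathbf m}$, so $\lambda_m$ is generically a simple eigenvalue. Together with [JK, Theorem 3], this shows that the commutant over the rational function field consists of scalars. The braid matrices therefore span the full matrix algebra, which proves the irreducibility statement in §1.

At a generic point, every invariant sesquilinear form is thus a multiple of $H$. In particular, $L_{n,m}$ is unitarizable there exactly when all $N(\mathbf m)$ have the same sign. We then call the point **$(n,m)$-definite**.

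## 3. Proof of Theorem A

### Comparison with Song's form

Put $z=\omega(a)$. Let $\mathbf v_i$ have $v_2$ in position $i$, and let $\mathbf v_{ij}$ have $v_1$ in positions $i<j$, with $v_0$ elsewhere. For all parameters, the vectors
$$X_{ij}=z^{4-2j}\mathbf v_j+tz^{4-i-j}\mathbf v_{ij}-tz^{4-2i}\mathbf v_i$$
form a basis of $L_{n,2}$. At generic points $X_{12}=\xi_{(2,0,\dots,0)}$.

On two factors, $\sigma_1$ sends $v_0\otimes v_j$ to $z^jv_j\otimes v_0$, and sends $v_1\otimes v_0$ to $zv_0\otimes v_1+(1-q)v_1\otimes v_0$. The coefficient of $v_1\otimes v_1$ is $-tq$ in $\sigma_1(v_1\otimes v_1)$ and $-tz(1-q)$ in $\sigma_1(v_2\otimes v_0)$. Comparing coefficients of the $\mathbf v_{ij}$ shows that the generators act on the $X_{ij}$ by Song's formula [S, (1)]; compare [JK, Theorem 2].

So $J$ is the Gram matrix of an invariant form on $L_{n,2}$. By its construction in [S, §2],
$$(1-q-\sigma_1+q\sigma_1^{-1})x=J(x,X_{12})X_{12},\tag{4}$$
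with $J(X_{12},X_{12})=(q-t^{-1})(q^{-1}+qt)$ and $J(X_{23},X_{12})=q^{-1}-1$. Thus $J_0(X_{12},X_{12})=s(2a+b)\cos\pi(a+b)$. Comparing with (1) gives, at generic points,
$$J_0=\cos(\pi b)\,s(a)^2\,s(a+b)\,H.\tag{5}$$
By continuity $J_0$ is Hermitian everywhere.

Write $N_{rr}$ for the norm with $m_r=2$. For $p<r$, write $N_{pr}$ for the norm with $m_p=m_r=1$. Then
$$N_{rr}=\frac{s((r+1)a+b)\,s((r+1)a+2b)}{[2]\,s(a)\,s(a+b)\,s(ra)\,s(ra+b)},\qquad N_{pr}=\frac{s((p+1)a)\,s((r+1)a+2b)}{s(a)^2\,s(pa)\,s(ra+2b)}.$$
Their product telescopes. In standard coordinates we get
$$\det J_0=2^{1-n}\cos(\pi b)^{\binom{n-1}2}\,s(a+b)^{n(n-3)/2}\,s(na+b)\,s(na+2b)^{n-1},\tag{6}$$
and this holds at all points by continuity. (These factors are known from the reducibility problem; see [Le].) So $J_0$ is nondegenerate under the hypotheses of part 1, and it suffices to compute $\nu$ at generic points.

### The signature

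In the normalization of part 1, both $[2]$ and the scalar in (5) are positive. We count the negative norms by induction on $n$. For $n=2$ we have $u=0$ and $|w|\le1$, and $N_{11}<0$ exactly when $w\neq0$. This agrees with the formula.

Let $u,w$ be the values for $n=r\ge2$, and let $u',w'$ be those for $n=r+1$. Put
$$k=\lfloor ra\rfloor,\quad \theta=|u'-u|,\quad \alpha=w-k,\quad \beta=u-w,\quad \gamma=u'-w'.$$
Then $\theta\in\{0,1\}$, $\alpha,\beta,\gamma\in\{0,\pm1\}$, and $\alpha\beta=0$ because $|2b|<1$. Since $0<a+b<1$, both $w'-k$ and $u'-w$ lie in $\{0,1\}$. Their difference is $\alpha-\gamma$.

The new norms are $N_{pr}$ for $p\le r$. With $\kappa=\lfloor r|a|\rfloor$, exactly $\kappa+\theta(r-1-2\kappa)$ of those with $p<r$ are negative. The sign of $N_{rr}$ is $\operatorname{sign}(a)(-1)^{\alpha-\gamma}$.

*Suppose $a>0$.* The number of new negative norms is $k+\theta(r-1-2k)+(\alpha-\gamma)^2$. Here $u\ge0$ and $u'=u+\theta$, so the claimed formula increases by $u+\theta(r-1-2u)+\gamma^2-\beta^2$. We must show
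$$\alpha^2+\beta^2-2\alpha\gamma=(\alpha+\beta)(1-2\theta).$$
This is clear if $\alpha=\beta=0$. If $\beta=\pm1$, then $u'-w=\beta+\theta\in\{0,1\}$ forces $1-2\theta=\beta$. If $\alpha=\pm1$, then both $w'-w=\theta-\gamma$ and $w'-k=\alpha+\theta-\gamma$ lie in $\{0,1\}$, which forces $1-2\theta=\alpha-2\gamma$. The identity follows in each case.

*Suppose $a<0$.* Now $\kappa=-k-1$, and the number of new negative norms is $-k+\theta(r+1+2k)-(\alpha-\gamma)^2$. Here $u\le0$ and $u'=u-\theta$, so the formula increases by $-u+\theta(r+1+2u)+\gamma^2-\beta^2$. We must show
$$(\alpha-\gamma)^2+\gamma^2-\beta^2=(\alpha+\beta)(1-2\theta).$$
Since $k\le w'\le w\le u'\le u\le k+1$, the tuple $(\alpha,\beta,\gamma,\theta)$ is one of
$$(0,0,0,0),\quad(1,0,0,0),\quad(1,0,1,0),\quad(0,1,1,0),\quad(0,1,0,1).$$
Each satisfies the identity. This proves part 1.

### Unitarizability

The eigenvalues of $\sigma_1$ are $1,-q,-tq^2$, so unitarizability forces $|q|=|t|=1$. If $q=1$ and $|t|=1$, Song's matrices are monomial and unitary.

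Let $q\ne1$, and suppose $G$ is an invariant positive definite form. The operator (4) has rank one. It is $G$-normal, being a Laurent polynomial in $\sigma_1$. Its kernel is therefore the $G$-orthogonal complement of $X_{12}$, so $J(\cdot,X_{12})$ is a nonzero multiple of $G(\cdot,X_{12})$. Every $X_{ij}$ lies in the braid orbit of $X_{12}$, so $J$ is a nonzero multiple of $G$. Thus, for $q\ne1$, unitarizability is equivalent to definiteness of $J_0$.

For $n\ge4$, formula (6) shows that definiteness implies the hypotheses of part 1. From $na+2b=(n-2)a+2(a+b)$ and $-\frac12<a<1$ we get $-\frac{n-1}2\le u\le n-2$. Hence $\nu=0$ exactly when $u=w=0$. Together with the normalization, this condition describes the pentagon.

It remains to exclude $\nu=\binom n2$. If $u\ge0$, then $\nu\le\frac{(n-1)^2}4+1<\binom n2$. If $u<0$ and $n\ge5$, then $\nu\le\frac{(n-1)(n+3)}4+1<\binom n2$. If $u<0$ and $n=4$, then $\nu\le5$. This proves part 2. ∎

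For $n=3$, the same count gives $\nu=3$ exactly when $u=w=-1$. So, up to sign and integer translation, a $(3,2)$-definite point lies in the hexagon
$$|b|<\tfrac12,\qquad 0<3a+b<1,\qquad 0<3a+2b<1.$$
On this hexagon $-\frac16<a<\frac12$.

## 4. Three strands

In §§4–5, the point $(a,b)$ is generic. By symmetry we assume $0<a<\frac12$. Write
$$\langle r,j\rangle=\operatorname{sign}s(ra+jb)=(-1)^{\lfloor ra+jb\rfloor}.$$
Fixing $m_{n-1}$ in (1) gives the following.

**Heredity.** An $(n,m)$-definite point is $(n-1,l)$-definite for every $l\le m$.

By (1), the sign of $N(k,l-k)\,N(k+1,l-k-1)$ is
$$\rho(l,k)=\langle0,k+1\rangle\langle0,l-k\rangle\langle1,l-k-1\rangle\langle2,k-1\rangle\langle2,2k-1\rangle\langle2,2k+1\rangle\langle2,l+k\rangle\langle3,l+k-1\rangle.$$
Consequently,
$$(a,b)\text{ is }(3,l)\text{-definite}\iff\rho(l,k)=1\text{ for }0\le k<l.\tag{7}$$

We compare the actual signs $\langle r,j\rangle$ with three *patterns*:
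$$\text{(P1)}\ \ 1,\qquad\qquad \text{(P2)}\ \ (-1)^{\lfloor j/2\rfloor},\qquad\qquad \text{(P3)}\ \ -e_{j-r}.$$
In (P3) we fix $\eta=\pm1$ and define $e_0=\eta$, $e_1=e_2=e_3=1$, and $e_{i+4}=-e_i$ for all $i\in\mathbb Z$. Put $d_i=e_ie_{i-2}$. Then $d_2=\eta$, $d_3=1$ and $d_{i+2}=-d_i$.

Substituting any of the patterns into $\rho(l,k)$ gives $1$. To see this, group the eight factors in positions $(1,4)$, $(2,3)$, $(5,6)$, $(7,8)$. For (P2) the four products are $-1$, $(-1)^{l-k-1}$, $-1$, $(-1)^{l+k-1}$. For (P3) they are $-1$, $d_{l-k}$, $(-1)^k$, $(-1)^{k-1}d_{l-k}$.

Define the index set
$$I_l=\{(0,j):1\le j\le l\}\ \cup\ \{(1,j):0\le j\le l\}\ \cup\ \{(r,j):r=2,3,\ 0\le j\le2l-2\}.$$

**Lemma 2.** Let $l\ge4$. Suppose the point is $(3,l)$-definite and its signs agree with a pattern on $I_{l-1}$. Then they agree at $(0,l)$, $(2,2l-3)$ and $(3,2l-2)$. If they also agree at $(2,2l-2)$, then they agree at $(3,2l-3)$.

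*Proof.* Use $\rho(l,k)=1$ for $k=0,\ l-3,\ l-1,\ l-2$, in that order. After repeated factors are cancelled, each equation contains exactly one sign not yet known to agree. These are the four asserted signs, in the stated order. ∎

**Proposition 3.** Let $m\ge3$, and suppose the point is $(3,l)$-definite for all $l\le m$. Then $a<\frac13$, and after an integer shift of $b$ one of the following holds.

- (i) $b>0$ and $3a+(2m-2)b<1$.
- (ii) $b<0$ and $a+(m-1)b>0$.
- (iii) $b=\frac12+\epsilon$ with $\epsilon>0$ and $3a+(2m-3)\epsilon<\frac12$.
- (iv) $m=3$, $b>\frac23$ and $3a+4b<3$.
- (v) $b=-c$ with $0<c<\frac13$ and $\frac23c<a<\frac43c$.

*Proof.* The equation $\rho(1,0)=1$ gives $a<\frac13$. The equations for $l=3$ give
$$\langle3,4\rangle=\langle1,2\rangle\langle3,2\rangle=\langle0,1\rangle\langle0,3\rangle\langle2,1\rangle\langle2,3\rangle,\qquad \langle3,3\rangle=\langle1,1\rangle\langle2,1\rangle\langle2,3\rangle\langle2,4\rangle.\tag{8}$$
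Take $|b|<\frac12$. By the hexagon of §3, either $0<3a+2b<1$ or $3a+b<0$. This leaves three cases.

*Case 1: $b>0$ and $3a+2b<1$.* Suppose $3\le l\le m$ and $3a+(2l-4)b<1$. Then the signs agree with (P1) on $I_{l-1}$. By (8) if $l=3$, and by Lemma 2 otherwise, $\langle3,2l-2\rangle=1$. Since $0<3a+(2l-2)b<2$, this number is less than $1$. Induction gives (i).

*Case 2: $b=-c$ and $0<c<\frac32a$.* First let $a<2c$. Then $\langle1,2\rangle=-1$ and $\langle3,2\rangle=1$, so (8) gives $\langle3,4\rangle=-1$. As $|3a-4c|<1$, this means $3a<4c$. Now $\langle2,1\rangle=1$ and $\langle2,3\rangle=-1$, so (8) gives $\langle0,3\rangle=\langle0,1\rangle$. Hence $c<\frac13$, and (v) holds.

Next let $a>2c$. If (ii) fails, then $(l-2)c<a<(l-1)c$ for some $4\le l\le m$. In particular $lc<2a<1$. Therefore
$$\langle0,1\rangle=\langle0,l\rangle=\langle1,l-1\rangle=-1,\qquad\langle2,1\rangle=\langle2,l\rangle=\langle3,l-1\rangle=1.$$
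This gives $\rho(l,0)=-1$, a contradiction.

*Case 3: $3a+b<0$.* Replace $b$ by $b+1$, so that $\frac12<b<1-3a$. For $0\le r\le3$ we have $\langle r,1\rangle=1$ and $\langle r,2\rangle=-1$. By (8), $\langle3,4\rangle=1$, so $2<3a+4b<3$ and $\langle2,4\rangle=1$. Then (8) gives $\langle0,3\rangle=\langle2,3\rangle=\langle3,3\rangle$. Since $\frac32<3b<3a+3b<3$, either $3b>2$ or $3a+3b<2$.

If $3b>2$, then $3<2a+5b<4$. The negative factors of $\rho(4,1)$ are then exactly $\langle0,2\rangle$, $\langle1,2\rangle$ and $\langle2,5\rangle$. So $m=3$, and (iv) holds.

If $3a+3b<2$, write $b=\frac12+\epsilon$, so that $3a+3\epsilon<\frac12$. Suppose $4\le l\le m$ and $3a+(2l-5)\epsilon<\frac12$. As $2l-2\le2(2l-5)$, we have $3a+(2l-2)\epsilon<1$. So the signs agree with (P2) on $I_{l-1}$ and at $(2,2l-2)$. By Lemma 2 they agree at $(3,2l-3)$, which means $3a+(2l-3)\epsilon<\frac12$. Induction gives (iii). ∎

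## 5. Four or more strands

**Proposition 4.** For $n\ge4$ and $m\ge3$, a generic point is $(n,m)$-definite if and only if it lies in $\mathcal U_{n,m}$. No wall meets $\mathcal U_{n,m}$.

The factors occurring in (1) are among the $[j]$ with $1\le j\le m$, and the $s(ra+jb)$ with
$$r=1,\ 0\le j\le m-1;\qquad 2\le r<n,\ 0\le j\le2m-2;\qquad r=n,\ m-1\le j\le2m-2.\tag{9}$$
The proof will show that each of these has constant sign on the generic points of each polygon. Each factor changes sign across its zero lines, so the assertion about walls will follow.

By heredity, an $(n,m)$-definite point satisfies one of (i)–(v).

### 5.1. Cases (i)–(iv)

Put $f_j=0$ in cases (i) and (ii), and $f_j=\lfloor j/2\rfloor$ in case (iii). In case (iv) put $(f_0,\dots,f_4)=(0,0,1,2,2)$. The inequalities of Proposition 3 show that $[j]$ has sign $(-1)^{f_j}$ for $1\le j\le m$, and that
$$\lfloor ra+jb\rfloor=f_j\tag{10}$$
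for all pairs in (9) with $r\le3$.

Suppose we assign the sign $(-1)^{f_j}$ to every $[j]$ and every $s(ra+jb)$. Then $S_k(ra+2Mb)$ receives the sign $(-1)^\Sigma$, where
$$\Sigma=\sum_{j=0}^{k-1}\big(f_{j+1}+f_j+f_{2M+j}+f_{2M+k-1+j}\big).$$
This number is even whenever $M+k\le m$. That is clear in cases (i) and (ii), and for $k\le1$. In case (iii),
$$\Sigma\equiv\sum_{j=1}^kf_j+\sum_{j=k-1}^{2k-2}f_j=k(k-1)\pmod 2.$$
In case (iv), the remaining pairs $(M,k)=(0,2),(1,2),(0,3)$ give $\Sigma=2,8,10$.

*Sufficiency.* The generic points of $Q$ satisfy (i) or (ii), those of $T$ satisfy (iii), and those of $T'$ satisfy (iv). The defining inequalities of the polygons give (10) for every pair in (9). For $Q$ with $b<0$, use $(n-1)a<na+(m-1)b<1$. Hence every $N(\mathbf m)$ is positive.

*Necessity.* We prove (10) for all pairs in (9), by induction on $r$. Let $4\le r\le n$, and suppose the point is $(r,l)$-definite, where $l\le m$. For $r$ strands, the induction hypothesis and the parity of $\Sigma$ give
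$$\operatorname{sign}N(l-k,0,\dots,0,k)=\prod_{j=2l-1-k}^{2l-2}\langle r,j\rangle(-1)^{f_j}.$$
This equals $1$ for $k=0$, and hence for all $k\le l$. So $\langle r,j\rangle=(-1)^{f_j}$ for $l-1\le j\le2l-2$. Adding $a$ to $(r-1)a+jb$ raises the floor by at most one, so (10) holds for these $j$.

If $r<n$, heredity allows every $l\le m$, and these intervals cover $0\le j\le2m-2$. If $r=n$, take $l=m$. The equations (10) with $r=n$ then place the point in $Q$, $T$ or $T'$.

### 5.2. Case (v)

For four strands, the sign of $N(M,1,0)\,N(M,0,1)$ is $\langle2,2M\rangle\langle4,2M\rangle$. If $a<c$, this is $-1$ for $M=1$. If $a>c$, it is $-1$ for $M=2$. By heredity, definiteness therefore forces $n=4$. When $m=3$ it also forces $a<c$.

From now on $n=4$, and "agree" refers to (P3) with $\eta=\operatorname{sign}(c-a)$. The inequalities (v), with $a<\frac13$, give agreement on $I_3$. Indeed, on $I_3$ we have $|ra+jb|<1$, and the sign is $1$, $-\eta$ or $-1$ according as $j<r$, $j=r$ or $j>r$.

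**Step 1: a criterion.** Suppose the signs agree on $I_m$. We claim that the point is $(4,m)$-definite if and only if
$$\langle4,j\rangle=(-1)^{m-1}\eta\,e_j\qquad(m-1\le j\le2m-2).\tag{11}$$
Note that $e_j=-e_{j-4}$ is the value of (P3) at $(4,j)$.

By (7), the point is $(3,l)$-definite for all $l\le m$. So the sign of $N(m_1,m_2,m_3)$ depends only on $m_3$. For $0\le M<m$, put $l=m-M$ and $j=m+M-1$. By (1), the sign of $N(M,0,l)\,N(M+1,0,l-1)$ is
$$\begin{aligned}&\langle0,M+1\rangle\langle2,M-1\rangle\cdot\langle0,l\rangle\langle1,l-1\rangle\cdot\langle2,2M-1\rangle\langle3,2M\rangle\\&\qquad\cdot\langle2,2M\rangle\langle3,2M+1\rangle\cdot\langle3,j+1\rangle\cdot\langle4,j\rangle.\end{aligned}$$
Any symbol here with $r\le3$ that lies outside $I_m$ occurs twice. We may therefore substitute (P3) in all factors but the last, obtaining
$$(-1)\cdot d_l\cdot1\cdot1\cdot(-e_{j-2})\cdot\langle4,j\rangle=d_ld_j\,e_j\langle4,j\rangle.$$
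Since $l+j=2m-1$, we have $d_ld_j=(-1)^{m-1}\eta$. This proves the claim.

For $m=3$ we have $\eta=1$. Condition (11) is automatic for $j=2,4$, and for $j=3$ it says $4a>3c$. The definite region is thus $\frac34c<a<c<\frac13$, which is $T''$. Assume from now on that $m\ge4$.

**Step 2: coordinates.** At a $(4,m)$-definite point, Lemma 2 with $l=4$ gives agreement at $(0,4)$ and $(3,6)$. By the first of these and the definition of $\eta$, both
$$x=\eta(c-a),\qquad y=\eta\big(c-\tfrac14\big)$$
are positive. For $i=j-r$ we have
$$-(ra+jb)=\tfrac i4+\eta(rx+iy).$$
Let $g(i)\in\{1,2,3,4\}$ be defined by $i+\eta g(i)\equiv0\pmod4$. The next two observations use only $x,y>0$. They concern $r,i\ge0$ with $(r,i)\neq(0,0)$.

- **(a)** The sign at $(r,r+i)$ agrees if $rx+iy<g(i)/4$. It disagrees if $g(i)/4<rx+iy<1+g(i)/4$.
- **(b)** Let $p\ge1$, $g(p)=1$ and $r_0x+py<\frac14$. Then the signs agree for all $r\le r_0$ and $0\le i\le p+3$.

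Observation (a) follows from the displayed identity. For (b), it suffices by (a) to check that $i\le g(i)p$. This is clear for $i\le p$. Note that $p$ is odd. If $p\ge3$, use $g(i)\ge2$ for $p<i\le p+3$. If $p=1$, then $\eta=-1$ and $g(i)=i$ for $1\le i\le4$.

**Step 3: necessity.** For $l\ge4$, let $p_l$ be the member of $\{2l-7,\,2l-5\}$ with $g(p_l)=1$. We show that
$$3x+p_ly<\tfrac14\qquad(4\le l\le m).\tag{12}$$
By (b) and the agreement on $I_3$, the inequality (12) for a given $l$ implies agreement on $I_l$.

Let $l=4$. If $\eta=-1$, then $p_4=1$, and (12) says $3a<4c$. If $\eta=1$, then $p_4=3$, and $\frac34+3x+3y=6c-3a<\frac43$. Agreement at $(3,6)$ and (a) then give (12).

Let $l\ge5$. Either $p_l=p_{l-1}$, and there is nothing to prove, or $p_l=p_{l-1}+4=2l-5$. In the second case Lemma 2 gives agreement at $(3,2l-2)=(3,3+p_l)$. Since $3x+p_ly\le5(3x+p_{l-1}y)<\frac54$, observation (a) gives (12).

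So the signs agree on $I_m$, and (11) holds. Choose a multiple $j$ of $4$ in $[m-1,2m-2]$. Then $i=j-4$ satisfies $0\le i\le2p_m$ and $g(i)=4$. By (12), $4x+iy<\frac12$, so $\langle4,j\rangle=e_j$. Now (11) forces $\eta=(-1)^{m-1}$, and consequently $p_m=2m-7$.

By (12), $4x+(2m-7)y<\frac13$. Condition (11) at $j=2m-3$ and observation (a) improve this to
$$4x+(2m-7)y<\tfrac14.\tag{13}$$
For $\eta=(-1)^{m-1}$, the conditions $x>0$, $y>0$ and (13) describe exactly $T''$.

**Step 4: sufficiency.** The vertices of $T''$ show that its points satisfy $a,c<\frac13$ and $\frac34c<a<\frac54c$. So (v) holds and $\langle4,3\rangle=1$. Apply (b) to (13), with $r_0=4$ and $p=2m-7$. It gives agreement on $I_m$, and at $(4,j)$ for $4\le j\le2m-2$. Hence (11) holds, and the point is $(4,m)$-definite.

This completes the proof of Proposition 4. ∎

## 6. Proof of Theorem B

We first check that no two of the polygons making up $\mathcal U_{n,m}$ share a boundary segment. The polygons $Q,T,T',T''$ lie in $0<a<\frac13$. Their defining inequalities show that their closures are pairwise disjoint modulo $\mathbb Z^2$ in the region $a>0$. Their edges on the line $a=0$ are the $b$-intervals
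$$\big[0,\tfrac1{2m-2}\big],\qquad\big[\tfrac12,\tfrac{m-1}{2m-3}\big],\qquad\text{and, if }m=3,\quad\big[\tfrac23,\tfrac34\big].$$
These intervals and their negatives have disjoint interiors modulo $1$.

It follows that $\mathcal U_{n,m}$ is the interior of its closure. By Proposition 4, we obtain:

$(*)$ Every point outside $\mathcal U_{n,m}$ is a limit of generic points at which $H$ is indefinite.

No wall meets a polygon, so the signature of $H$ is constant on each polygon by Proposition 1. Proposition 4 then gives $1\Rightarrow2$. Continuity of $H$ gives $2\Rightarrow3$. Statement $(*)$ and the uniqueness of the invariant form at generic points give $3\Rightarrow1$.

Finally, suppose $L_{n,m}$ is irreducible and unitarizable at a point outside $\mathcal U_{n,m}$. Take a sequence as in $(*)$, and rescale the matrices of $H$ in standard coordinates to have norm one. A subsequence converges to a nonzero invariant Hermitian form at the given point. By Schur's lemma this form is a real multiple of the positive definite one, so it is definite. But a limit of indefinite forms cannot be definite. This contradiction proves the last assertion. ∎

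## References

- [BFM] P. Belkale, N. Fakhruddin, S. Mukhopadhyay, *Motivic factorisation of KZ local systems and deformations of representation and fusion rings*, arXiv:2309.16993.
- [Bu] R. Budney, *On the image of the Lawrence–Krammer representation*, J. Knot Theory Ramifications 14 (2005); arXiv:math/0202246.
- [JK] C. Jackson, T. Kerler, *The Lawrence–Krammer–Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$*, Adv. Math. 228 (2011); arXiv:0912.2114.
- [Ka] C. Kassel, *Quantum Groups*, Springer, 1995.
- [Ki] A. Kirillov, Jr., *On an inner product in modular tensor categories*, J. Amer. Math. Soc. 9 (1996).
- [KL] S. Kishore, G. Lonergan, *Signatures of multiplicity spaces in tensor products of $\mathfrak{sl}_2$ and $U_q(\mathfrak{sl}_2)$ representations*, arXiv:1506.02680.
- [Ko] T. Kohno, *Quantum and homological representations of braid groups*, in *Configuration Spaces*, Edizioni della Normale, 2012.
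- [Le] C. Levaillant, *Irreducibility of the Lawrence–Krammer representation of the BMW algebra of type $A_{n-1}$*, PhD thesis, Caltech, 2008; arXiv:0901.3908.
- [Ma] I. Marin, *Sur les représentations de Krammer génériques*, arXiv:math/0504143.
- [Mar] J. Martel, *A homological model for $U_q\mathfrak{sl}(2)$ Verma-modules and their braid representations*, arXiv:2002.08785.
- [N] H. Negami, *A closed signature formula for the Katz–Long–Moody Hermitian form*, arXiv:2609.11793.
- [S] W. T. Song, *The Lawrence–Krammer representation is unitary*, arXiv:math/0202214.
- [St] A. Stoimenow, *The density of Lawrence–Krammer and non-conjugate braid representations of links*, arXiv:0809.0033.
- [T] I. Tuba, *Low-dimensional unitary representations of $B_3$*, Proc. Amer. Math. Soc. 129 (2001), 2597–2606.
- [W] H. Wenzl, *$C^*$ tensor categories from quantum groups*, J. Amer. Math. Soc. 11 (1998).
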